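# A short proof of the log log n threshold for online balancing of sparse random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Tikhomirov proved that the optimal online discrepancy of $n$ random $d$-sparse vectors in $\{0,1\}^n$ has order $\log\log n$ when $2\le d\le(\log\log n)^2/\log\log\log n$. We give a short, self-contained proof of their full theorem, with better constants. The upper bound follows from one inequality for one potential function. The only tail bounds used are Markov's and Chebyshev's. A small change to the proof also gives the sharp leading constant when $d=o((\log\log n)^2/\log\log\log n)$.

## 1. Introduction

Let $X_1,X_2,\dots$ be independent uniformly random $d$-subsets of $[n]$, identified with their indicator vectors. We call the $X_t$ *columns* and the elements of $[n]$ *rows*. An *online algorithm* chooses $\sigma_t\in\{\pm1\}$ as a function of $X_1,\dots,X_t$ and an independent random seed. These data generate the $\sigma$-field $\mathcal F_t$. Put
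$$S_t=\sum_{s\le t}\sigma_sX_s,\qquad L=\log\log n .$$
Logarithms are natural unless a base is shown, and $n$ is large. "With high probability" (w.h.p.) means with probability $1-o(1)$ as $n\to\infty$.

**Theorem 1.**

**(a)** *Let $2\le d\le n/2$ and $T\ge n$. For every online algorithm, w.h.p.*
$$\|S_T\|_\infty\ge\max\{L/2,\ \sqrt d/100\}.$$

**(b)** *Let $2\le d\le L^2/\log L$. There is an explicit online algorithm, using $O(d)$ operations per column, for which w.h.p.*
$$\max_{t\le n}\|S_t\|_\infty\le 7L .$$

This is the main theorem of Altschuler and Tikhomirov [2], with their constants $1/8$ and $35$ improved to $1/2$ and $7$.

### Previous results and proofs

Ajtai et al. [1] found the order $\log\log n$ for the closely related problem of greedily orienting random edges. After [2], Altschuler and Tikhomirov [3] proved that the optimal order is $\sqrt d+\log\log n$ for all $2\le d\le n/2$. Wengiel [9] extended that upper bound to every prescribed time, and to all prefixes at polynomial horizons. We do not reprove these extensions. We aim only for the probability $1-o(1)$ asserted in the theorem, and the cited proofs give better explicit rates.

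The known upper-bound proofs have two stages: they show that few rows are high, and then control the high rows level by level.

- In [2], the first stage uses a recursive hierarchy of "categories" of rows, a maximal Bernstein inequality, a variance computation and moments of order $L^2$. The second stage is an induction over levels.
- In [3], a capped potential replaces the first stage, and the second stage is retained.
- In [9], a potential is combined with moment bounds for elementary symmetric polynomials at each level.

The lower bound in [2, 3] widens the gap between two sets of rows, using second-moment computations for dependent indicators. One further argument shows that the large rows survive until time $n$, and another treats $T>n$. The $\Omega(\sqrt d)$ term is quoted from [6].

### What is new

1. **One potential replaces both stages of the upper bound.** Above a threshold, the weight of a row squares at each level. If a row is pushed outward to help a higher row, its new weight is at most the product of the two old weights. Products are easy to average over a random column, and the resulting inequality (3) is the whole analysis. There are no exceptional sets and no induction over levels.

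2. **The lower bound needs no covariance computation and no survival argument.** We use equal blocks placed at the end of the input, starting from an arbitrary state. This treats all $T\ge n$ at once. We also prove the $\sqrt d$ term directly.

3. **The same proof gives the sharp constant** (Theorem 2), which to our knowledge is new.

Sections 2–4 contain the complete proof of Theorem 1.

Several ideas are borrowed. Our algorithm is a simplified version of the one in [2], and the gap-widening mechanism is also from [2]. The hyperbolic cosine potential goes back to Spencer [7]. The squaring phenomenon is that of the power of two choices [4], where families of super-exponential potentials have been used within inductions over levels [5]. Section 4 is a first-moment argument, as in [6]. Section 5 uses Vöcking's idea of asymmetric tie-breaking [8].

## 2. The upper bound

**Algorithm.** Fix an integer $K\ge1$. When $X_t$ arrives, pick a row $i\in X_t$ that maximizes $|S_{t-1}(i)|$, and call it the *leader*.

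- If $|S_{t-1}(i)|\ge K$, choose the sign that moves the leader toward $0$.
- Otherwise, choose the sign by a fair coin.

This takes $O(d)$ operations per column.

**Proof of Theorem 1(b).** Let $0<\lambda\le1/2$. We choose $\lambda$ and $K$ at the end. Give each integer $k$ the weight
$$
w(k)=\begin{cases}2\cosh(\lambda k)/\cosh(\lambda K),&|k|\le K,\\[2pt] 2^{\,2^{|k|-K}},&|k|\ge K.\end{cases}
$$
Both formulas give $2$ at $|k|=K$, and $w$ increases with $|k|$. We need two properties:
$$\tfrac12\big(w(k+1)+w(k-1)\big)\le(1+\lambda^2)\,w(k)\qquad\text{if }|k|<K,\tag{1}$$
$$w(k\pm1)\le w(k)\,w(h)\qquad\text{if }|h|\ge\max\{|k|,K\}.\tag{2}$$
Property (1) holds because its left side equals $w(k)\cosh\lambda$. For (2), consider the ratio $w(|k|+1)/w(k)$. If $|k|<K$, it is at most $e^\lambda\le2\le w(h)$. If $|k|\ge K$, it equals $w(k)\le w(h)$.

Let $\Phi_t=\frac1n\sum_{j}w(S_t(j))$ be the average weight. Condition on $S_{t-1}$ and $X_t$, and write $w_j=w(S_{t-1}(j))$.

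If the coin is tossed, (1) shows that the total weight increases in expectation by at most $\lambda^2\sum_{j\in X_t}w_j$. Otherwise the weight of the leader $i$ decreases, and by (2) every other row $j\in X_t$ ends with weight at most $w_iw_j$. In both cases, the expected increase of the total weight is at most
$$\lambda^2\sum_{j\in X_t}w_j+\sum_{i,j\in X_t,\ i\ne j}w_iw_j .$$
A given row lies in $X_t$ with probability $d/n$. Two given distinct rows both lie in $X_t$ with probability at most $(d/n)^2$. Averaging over $X_t$ therefore gives
$$\mathbb E\,[\Phi_t-\Phi_{t-1}\mid S_{t-1}]\le\frac{\lambda^2d\,\Phi_{t-1}+d^2\,\Phi_{t-1}^2}{n}.\tag{3}$$

Stop the Markov chain $(S_t)$ at the first time $\tau\ge0$ with $\Phi_\tau>d^{-2}$. Before that time $d^2\Phi^2\le\Phi$, so (3) gives
$$\mathbb E\,\Phi_{t\wedge\tau}\le\Big(1+\frac{\lambda^2d+1}{n}\Big)\,\mathbb E\,\Phi_{(t-1)\wedge\tau}.$$
Since $\Phi_0=2/\cosh(\lambda K)\le4e^{-\lambda K}$, Markov's inequality yields
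$$\mathbb P(\tau\le n)\le d^2\,\mathbb E\,\Phi_{n\wedge\tau}\le4d^2\exp(\lambda^2d+1-\lambda K).\tag{4}$$

Take $\lambda=(\log L)/L$ and $K=\lceil5L\rceil$. Then $\lambda^2d\le\log L$, $\lambda K\ge5\log L$ and $d^2\le L^4/(\log L)^2$. Hence the right side of (4) is at most $4e/(\log L)^2=o(1)$.

If $\tau>n$, then every row has weight at most $n$ at every time $t\le n$. By the definition of $w$,
$$\max_{t\le n}\|S_t\|_\infty\le K+\log_2\log_2n\le7L.\qquad\blacksquare$$

**Remarks.** For a horizon $T\le Cn$ with $C$ fixed, the same proof with $K=\lceil(4+C)L\rceil$ gives the bound $(6+C)L$. Also, (3) remains true if $\sigma_t$ is chosen to minimize $\Phi_t$, so that deterministic rule has the same discrepancy guarantee.

## 3. The log log n lower bound

In this section $2\le d\le\log n$, and the online algorithm is arbitrary. Put
$$\delta=(\log n)^{-3},\qquad m=\lceil8\delta n\rceil,$$
so that $md^2/n=O(1/\log n)$.

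The *density* of a set $A$ of rows is $|A|/n$. A pair $(A,B)$ of disjoint sets of rows *has gap $g$ at time $t$* if
$$S_t(i)-S_t(j)\ge g\qquad\text{for all }i\in A,\ j\in B.$$
A column that meets both sets must either raise a row of $A$ or lower a row of $B$. This forces the gap to grow.

**Lemma 1.** *Condition on $\mathcal F_t$. Suppose that $(A,B)$ has gap $g$ at time $t$ and densities at least $(\alpha,\beta)$, where $\alpha\beta\ge n^{-1/2}$. Then, with probability $1-O(1/\log n)$, some pair has gap $g+1$ at time $t+m$ and densities at least $(\delta\alpha\beta,\ \beta/2)$ or at least $(\alpha/2,\ \delta\alpha\beta)$.*

**Proof.** Consider the block of the next $m$ columns. Call a column *crossing* if it meets both $A$ and $B$, and let $p$ be the probability of this. If the rows of a column are listed in random order, the first lies in $A$ and the second in $B$ with probability $|A||B|/(n(n-1))$. Hence $p\ge\alpha\beta$.

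Each of the following three statements fails with probability $O(1/\log n)$.

- *At least half of $A$ and half of $B$ are untouched by the block.* Each row is touched with probability at most $md/n$. By Markov's inequality, the failure probability is at most $4md/n$.

- *At least $mp/2$ columns are crossing.* Their number is binomial with mean $mp\ge8\delta\sqrt n$. By Chebyshev's inequality, the failure probability is at most $4/(mp)$.

- *At most $mp/4$ crossing columns meet another column of the block.* Given one column, the probability that some other column meets it is at most $md^2/n$. So the expected number of such crossing columns is at most $mp\cdot md^2/n$. By Markov's inequality, the failure probability is at most $4md^2/n$.

Suppose all three hold. Then at least $mp/4\ge2\delta\alpha\beta n$ crossing columns are disjoint from all other columns of the block. Whatever the algorithm does, at least $\delta\alpha\beta n$ of them receive the same sign.

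If that sign is $+1$, take a row of $A$ from each of these columns. These rows are distinct, and each rises by exactly $1$ during the block. Together with the untouched rows of $B$, they form the required pair. If the sign is $-1$, take instead the untouched rows of $A$ and a row of $B$ from each of these columns. $\blacksquare$

**Corollary.** *If $2\le d\le\log n$ and $T\ge n/\log n$, then w.h.p. $\|S_T\|_\infty\ge L/2$.*

**Proof.** Let $q=\lceil L\rceil$, and note that $qm\le T$. At time $T-qm$, sort the rows by value. The top $\lfloor n/2\rfloor$ rows and the bottom $\lfloor n/2\rfloor$ rows form a pair with gap $0$ and densities at least $\delta$.

Put $\alpha_k=\delta^{2^{k+1}-1}$. Then $\alpha_0=\delta$ and $\alpha_{k+1}=\delta\alpha_k^2\le\alpha_k/2$. For $k\le q$,
$$\log(1/\alpha_k)\le2^{q+1}\cdot3L\le12L(\log n)^{\log2}=o(\log n),$$
so $\alpha_k^2\ge n^{-1/2}$. We may therefore apply Lemma 1 to the last $q$ blocks in turn. Except with total probability $O(q/\log n)=o(1)$, after $k$ blocks there is a pair with gap $k$ and both densities at least $\alpha_k$, for every $k\le q$.

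In particular, two coordinates of $S_T$ differ by at least $q\ge L$. $\blacksquare$

## 4. The √d lower bound

**Lemma 2.** *Let $10^6\le d\le n/2$ and fix $x\in\mathbb Z^n$. With probability at least $1-8/d-2^{(5-n)/4}$, every $\sigma\in\{\pm1\}^n$ satisfies*
$$\Big\|x+\sum_{t\le n}\sigma_tX_t\Big\|_\infty>D:=\sqrt d/100 .$$

**Proof.** Fix $h=\lfloor n/2\rfloor$ disjoint pairs of rows. A column *splits* a pair if it contains exactly one of its two rows. The number $N$ of columns that split a given pair is binomial with mean $2d(n-d)/(n-1)\ge d$. Call the pair *good* if $N\ge d/2$. By Chebyshev's inequality, a pair fails to be good with probability at most $4/d$. By Markov's inequality, at least $h/2$ pairs are good, except with probability $8/d$.

Condition on the size of the intersection of each column with each pair. This determines the good pairs, and we suppose there are at least $h/2$ of them. Under this conditioning, the choices of which row is used in each split are independent fair coins.

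Fix $\sigma$ and put $y=x+\sum_t\sigma_tX_t$. For a pair $\{i,j\}$, the difference $y(i)-y(j)$ is a constant plus a sum of $N$ independent random signs. These differences are independent across pairs. The possible values of each difference are spaced $2$ apart, and for $N\ge1$ each has probability at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le N^{-1/2}$. So for a good pair,
$$\mathbb P\big(|y(i)-y(j)|\le2D\big)\le\frac{2D+1}{\sqrt{d/2}}=\frac{\sqrt2}{50}+\sqrt{\frac2d}\le\frac1{32}.$$
Hence $\mathbb P(\|y\|_\infty\le D)\le32^{-h/2}$. A union bound over $\sigma$ gives $2^n32^{-h/2}\le2^{(5-n)/4}$. $\blacksquare$

**Proof of Theorem 1(a).** If $d\le(50L)^2$, the maximum in the theorem is $L/2$, and the Corollary applies. If $d>(50L)^2$, the maximum is $\sqrt d/100$. In that case, condition on $\mathcal F_{T-n}$ and apply Lemma 2 to the last $n$ columns, with $x=S_{T-n}$. $\blacksquare$

This completes the proof of Theorem 1.

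## 5. A by-product: the sharp constant

Replacing powers of two by Fibonacci numbers makes the two bounds meet. Let $F_1=F_2=1$ and $F_{k+2}=F_{k+1}+F_k$. With $\varphi=(1+\sqrt5)/2$, we have $\varphi^{k-2}\le F_k\le\varphi^{k-1}$.

**Theorem 2.** *Let $2\le d=o(L^2/\log L)$. Every online algorithm satisfies w.h.p.*
$$\|S_n\|_\infty\ge(1-o(1))\frac{L}{2\log\varphi}.$$
*The algorithm of Section 2, with a suitable $K$ and with ties for the leader broken in favor of negative values, satisfies w.h.p.*
$$\max_{t\le n}\|S_t\|_\infty\le(1+o(1))\frac{L}{2\log\varphi}.$$

**Proof of the lower bound.** Repeat the proof of the Corollary with $q=\lfloor\log_\varphi((\log n)/L^2)\rfloor$ blocks. We claim that after $k$ blocks the two densities are, in some order, at least
$$\delta^{F_{k+3}-1}\qquad\text{and}\qquad\delta^{F_{k+4}-2}.$$
For $k\le q$ these numbers are $\exp(-O((\log n)/L))=n^{-o(1)}$, so Lemma 1 applies.

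The claim holds for $k=0$. Suppose it holds for $k$, and note that the second bound is at most the first. Lemma 1 gives one set of density at least $\frac12\delta^{F_{k+4}-2}\ge\delta^{F_{k+4}-1}$, and another of density at least
$$\delta\cdot\delta^{F_{k+3}-1}\cdot\delta^{F_{k+4}-2}=\delta^{F_{k+5}-2}.$$
This is the claim for $k+1$. So w.h.p. $\|S_n\|_\infty\ge q/2=L/(2\log\varphi)-O(\log L)$.

**Proof of the upper bound.** Keep $w(k)$ for $|k|\le K$. Along the list
$$K,\ -K,\ K+1,\ -(K+1),\ K+2,\ \dots$$
assign the weights $2^{F_1},2^{F_2},2^{F_3},\dots$. These are nondecreasing, and each weight after the second is the product of the previous two.

Suppose the leader has value $h$ with $|h|\ge K$. Its weight still decreases. We check that any other row of the column, with value $k$, still ends with weight at most $w(k)w(h)$.

- If $|k|<K$, its weight is multiplied by at most $2\le w(h)$.
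- If $|k|\ge K$ and $k$ has the same sign as $h$, its weight decreases.
- Otherwise it moves two places along the list, so its weight is multiplied by the weight of the entry just after $k$. By the tie-breaking rule, $h$ comes strictly after $k$, so this factor is at most $w(h)$.

Property (1) is unchanged, so (3) and (4) hold as before. Take
$$\lambda=\min\big\{1/2,\ \sqrt{(\log L)/d}\,\big\},\qquad K=\lceil6(\log L)/\lambda\rceil .$$
Then $K=O(\log L+\sqrt{d\log L})=o(L)$, and (4) gives $\mathbb P(\tau\le n)\le4e/L$.

A row of absolute value $K+r$, with $r\ge0$, has weight at least $2^{F_{2r+1}}$. If $\tau>n$, all weights up to time $n$ are at most $n$, which forces $\varphi^{2r-1}\le\log_2n$. Therefore
$$\max_{t\le n}\|S_t\|_\infty\le K+\frac L{2\log\varphi}+O(1).\qquad\blacksquare$$
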